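\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}

\title[Ahlfors--Weill extensions to a strip]
{Ahlfors--Weill extensions to a strip and chordal Loewner chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all univalent analytic functions on the half-plane for which the Ahlfors--Weill formula gives a quasiconformal extension to a strip over the boundary. They are characterized by two conditions: the norm of the Schwarzian derivative is below the Nehari constant near the boundary, and a three-point inequality holds at a single scale. This improves a theorem of Wei and Matsuzaki, in which the norm has to vanish on the boundary and further conditions are imposed at infinity. We also estimate the width of the strip from above and below by a M\"obius invariant of the function, with the optimal order on both sides. If the function continues conformally to a strip, then the formula is injective on half of that strip, and this ratio is sharp. A parallel characterization is given for the pre-Schwarzian derivative.
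\end{abstract}

\maketitle

\section{Introduction}

Every neighborhood of the unit circle contains an annulus, but a neighborhood of a line need not contain a strip. For this reason, extending a conformal mapping of a half-plane to a strip involves a problem of uniformity that is absent on the disk. In this paper, we solve this problem for the quasiconformal extension given by the Ahlfors--Weill formula.

Set $\HH_s:=\{z\in\C:\re z>s\}$, $\HH:=\HH_0$ and $z^*:=-\bar z$. Let $h$ be univalent and analytic in $\HH$, with pre-Schwarzian derivative $Ph=h''/h'$ and Schwarzian derivative $Sh=(Ph)'-(Ph)^2/2$. We put
$$
\sigma(T)=\sigma_h(T):=\sup_{0<\re z\le T}\frac12(2\re z)^2|Sh(z)|,
\qquad \sigma(0^+):=\lim_{T\to0^+}\sigma(T).
$$
When $h$ has continuous boundary values on $i\R$, its Ahlfors--Weill extension is
\begin{equation}\label{AW}
\hat h(z):=
\begin{cases}
h(z), & \re z\ge0,\\[1mm]
h(z^*)+\dfrac{(2\re z)\,h'(z^*)}{1-(\re z)Ph(z^*)}, & \re z<0.
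\end{cases}
\end{equation}
On the left half-plane, its complex dilatation is
\begin{equation}\label{mu}
\mu(z)=-\frac12(2\re z)^2Sh(z^*).
\end{equation}
The condition $\sigma(\infty)\le1$ is the univalence criterion of Nehari \cite{Ne}. Ahlfors and Weill \cite{AW} proved that $\hat h$ is quasiconformal on the whole sphere if $\sigma(\infty)<1$. Gumenyuk and Hotta \cite{GH} recovered this by a chordal version of Becker's method \cite{Be72}. They showed that the functions
\begin{equation}\label{family}
h_t(z):=h(z+t)-\frac{2t\,h'(z+t)}{1+tPh(z+t)},\qquad z\in\HH,
\end{equation}
form a Loewner chain, whose boundary values are $h_t(iy)=\hat h(-t+iy)$.

On the disk, Becker \cite{Be80,Be87} needed the bound only at the boundary: for a conformal mapping onto a Jordan domain, the counterpart of $\sigma(0^+)<1$ makes the Ahlfors--Weill extension quasiconformal on a larger disk. For asymptotically conformal curves, Tee \cite{Tee} has recently given another proof by Epstein surfaces. On the half-plane, the following result was obtained in \cite[Theorem 1.2]{WM}.

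\begin{theorem}[Wei--Matsuzaki]\label{WM}
Let $h$ map $\HH$ conformally onto a Jordan domain with $h(\infty)=\infty$, and let $\sigma(0^+)=0$. Assume one of the following:
\begin{enumerate}
\item[$\mathbf{(A)}$] $h$ and $h^{-1}$ are uniformly continuous near $\infty$;
\item[$\mathbf{(B)}$] $h$ extends quasiconformally to a full neighborhood of $\infty$.
\end{enumerate}
Then $\hat h$ is quasiconformal on $\HH_{-\tau}$ for some $\tau>0$.
\end{theorem}

For mappings onto unbounded quasidisks, the geometric meaning of such a vanishing condition has since been described by Matsuzaki and Tao \cite{MT}. Theorem \ref{WM} leaves two questions: whether Becker's whole range $\sigma(0^+)<1$ is admissible, and what condition is really needed at infinity. To answer them, we consider the following three-point condition at a single scale $T>0$.
\begin{enumerate}
\item[$\mathbf{(Q}_T\mathbf{)}$] There is $M\ge1$ such that $|h(z')-h(z)|\le M|h(w)-h(z)|$ for all $z,z',w\in\HH$ with $|z'-z|\le T\le|w-z|$.
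\end{enumerate}

\begin{theorem}\label{main1}
For a univalent analytic function $h$ on $\HH$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\hat h$ is a quasiconformal mapping of $\HH_{-\tau}$ into $\C$ for some $\tau>0$;
\item[(b)] $\sigma(0^+)<1$, and $h$ has some quasiconformal extension $\HH_{-a}\to\C$ for some $a>0$;
\item[(c)] there is $T>0$ such that $\sigma(T)<1$ and $(\mathbf Q_T)$ holds.
\end{enumerate}
Under {\rm(c)}, one can take $\tau=T\exp(-36M^2)$ in {\rm(a)}. Under {\rm(a)}, the family \eqref{family} is a chordal Loewner chain over the interval $[0,\tau)$.
\end{theorem}

Here $h(\HH)$ is not assumed to be a Jordan domain, and $h$ is not normalized at $\infty$. In the setting of Theorem \ref{WM}, each of $\mathbf{(A)}$ and $\mathbf{(B)}$ implies $(\mathbf Q_T)$ for all $T$ (Proposition \ref{AB}), so that theorem is a special case. Neither of them is necessary, as $h(z)=\log(z+1)$ shows. On the other hand, $(\mathbf Q_T)$ cannot be omitted, even for Jordan domains with $\sigma(0^+)=0$ (Proposition \ref{example}). We prove Theorem \ref{main1} in Section \ref{mainproof}, after collecting the basic formulas in Section \ref{prelim} and the main estimates in Section \ref{nehari}.

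Our second result concerns the width of the strip, and includes the limiting case of Nehari's constant. If $\sigma(T)\le1$, then $\hat h$ is a continuous mapping into $\overline\C$ (Lemma \ref{modulus}). Let $\tau_T(h)$ be the supremum of those $t\in(0,T]$ for which $\hat h$ is injective on $\HH_{-t}$, or $0$ if there is no such $t$. We compare this with
$$
\delta_T(h):=\inf_{y\in\R}\ \inf_{\substack{w\in\HH\\ |w-iy|\ge T}}
\left|\frac{Th'(T+iy)}{h(T+iy)-h(w)}-\frac{Th'(T+iy)}{h(T+iy)-h(iy)}\right|,
$$
which measures how closely distant parts of the domain approach a boundary point. Both quantities are unchanged when $h$ is post-composed with a M\"obius transformation. For $0\le k\le1$, set
$$
\alpha:=\sqrt{1-k},\qquad \beta:=\sqrt{1+k},\qquad
\omega_k(t):=\frac{\alpha t^\alpha}{1-t^\alpha}\quad(0\le t\le1),
$$
where $\omega_1(t)$ is understood as the limit $1/\log(1/t)$. This function increases in $t$ and in $k$.

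\begin{theorem}\label{main2}
Let $h$ be univalent and analytic in $\HH$ with $\sigma(T)\le k$. If $k<1$, then
\begin{equation}\label{twosided}
c_k\left(\frac{\tau_T(h)}{T}\right)^{\beta}\le\delta_T(h)\le9\,\omega_k\!\left(\frac{\tau_T(h)}{T}\right),
\end{equation}
where $c_k>0$ depends only on $k$. The second inequality also holds for $k=1$, unless $h(\HH)$ is a M\"obius image of a parallel strip.

For every $k>0$ in its range, each inequality is of optimal order: it can be reversed, up to a constant factor, along a family of functions with $\sigma(T)\le k$ and $0<\tau_T(h)\to0$.
\end{theorem}

Thus, up to constants, the relative width lies between $\delta_T^{1/\sqrt{1-k}}$ and $\delta_T^{1/\sqrt{1+k}}$, and it is at least $\exp(-9/\delta_T)$ for $k=1$. For $k=1$ we claim only this sufficient condition for injectivity. The constant $c_k$ must tend to $0$ as $k\to1$, because $h(z)=z^\alpha$ has $\tau_1(h)=1$ and $\delta_1(h)\le\alpha$.

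When $h$ continues conformally over the boundary, the exact constant can be found.

\begin{theorem}\label{main3}
If $h$ extends to a univalent analytic function on $\HH_{-a}$, then $\hat h$ is a quasiconformal mapping of $\HH_{-a/2}$ into $\C$ with $|\mu|\le1/3$. For every $b>a/2$, there is such a function for which $\hat h$ is not injective on $\HH_{-b}$.
\end{theorem}

This theorem and the optimality in Theorem \ref{main2} are proved in Section \ref{sharp}. In Section \ref{pre}, we give the pre-Schwarzian version of Theorem \ref{main1}, which improves \cite[Theorem 5.1]{WM} in the same way.

The argument in \cite{WM} first proves that $h_t$ is univalent, using the smallness of $(\re z)|Ph(z)|$. No such smallness is available in our range. We prove the injectivity of $\hat h$ directly and deduce the Loewner chain from it. The local part of our argument adapts methods developed for the global Nehari condition on the disk. The convexity along hyperbolic geodesics and the logarithmic modulus of continuity go back to Gehring and Pommerenke \cite{GP}. The exponents $\sqrt{1\pm k}$, and the relation between the Ahlfors--Weill extension and critical points of the hyperbolic density, are found in Chuaqui and Osgood \cite{CO93,CO94}. The passage from local to global injectivity is made in Proposition \ref{global}.

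Finally, in Section \ref{app}, we apply Theorem \ref{main1} to elements of the universal Teichm\"uller space. The case $\sigma(0^+)=0$ of the following statement is \cite[Corollary 1.3]{WM}.

\begin{corollary}\label{main4}
Let $h$ be univalent and analytic in $\HH$ and quasiconformally extendible to a self-mapping of $\C$. Then $h$ has such an extension that coincides with $\hat h$ on some $\HH_{-t}$, $t>0$, if and only if $\sigma(0^+)<1$.
\end{corollary}

\section{Preliminaries on the Ahlfors--Weill formula}\label{prelim}

We write $D(z,r)$ for the open disk of center $z$ and radius $r$, and $\overline\HH:=\HH\cup i\R$. A quasiconformal mapping is always a homeomorphism onto its image. It is $k$-quasiconformal if $|\mu|\le k$.

\subsection{Osculating M\"obius transformations}
Set
$$
E(w,t):=h(w)-\frac{2t\,h'(w)}{1+tPh(w)}\in\overline\C .
$$
Then $h_t(z)=E(z+t,t)$, and $\hat h(w^*)=E(w,\re w)$ for $w\in\HH$. The point $E(w,t)$ is the image of $w-2t$ under the M\"obius transformation that agrees with $h$ to second order at $w$. Hence $E$ and $\hat h$ commute with post-composition by M\"obius transformations.

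For $\re z<0$, differentiation gives $\partial\hat h(z)=h'(z^*)(1-(\re z)Ph(z^*))^{-2}$ and \eqref{mu}. A line is removable for quasiconformality of a homeomorphism (see \cite[Section I.8]{LV}). Therefore, if $\sigma(t)\le k<1$ and $\hat h$ is continuous and injective on $\HH_{-t}$, then it is $k$-quasiconformal there.

The functions $u_c:=(h-c)/\sqrt{h'}$ for $c\in\C$ and $u_\infty:=1/\sqrt{h'}$ are non-trivial solutions of
\begin{equation}\label{linear}
u''+\tfrac12(Sh)u=0.
\end{equation}
A direct computation shows that
\begin{equation}\label{value}
E(w,t)=c\quad\Longleftrightarrow\quad u_c(w)=2t\,u_c'(w).
\end{equation}

\subsection{The equation along a geodesic}
Let $u$ be a non-trivial solution of \eqref{linear}, and let $\gamma$ be a M\"obius automorphism of $\HH$. For $s\in\R$, put $x=e^{-s}$, $z=\gamma(x)$ and $V(s):=u(z)/\sqrt{x\gamma'(x)}$. Then
\begin{equation}\label{V}
V''=\tfrac14(1-\nu)V,\qquad \nu(s):=2x^2S(h\circ\gamma)(x).
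\end{equation}
Since $\re z=x|\gamma'(x)|$, we have $|V|^2=|u(z)|^2/\re z$ and $|\nu|=2(\re z)^2|Sh(z)|$. It follows from \eqref{V} that
\begin{equation}\label{convex}
(|V|^2)''=2|V'|^2+\tfrac12(1-\re\nu)|V|^2,\qquad
|V|''\ge\tfrac14(1-\re\nu)|V|,
\end{equation}
the latter where $V\ne0$. Moreover, if $G'=u^{-2}$, then
\begin{equation}\label{speed}
\left|\frac{d}{ds}G(\gamma(e^{-s}))\right|=|V(s)|^{-2}.
\end{equation}

\subsection{The Loewner equation}
By a chordal Loewner chain we mean a family of univalent analytic functions $h_t$ on $\HH$ with increasing images that satisfies $\dot h_t=-p(\cdot,t)h_t'$, where $p(\cdot,t)$ is analytic with non-negative real part (see \cite{GH}). For the family \eqref{family}, this equation holds with
\begin{equation}\label{p}
p(z,t)=\frac{1-2t^2Sh(z+t)}{1+2t^2Sh(z+t)}.
\end{equation}
In the variable $w=z+t$, the associated equation $\dot z=p(z,t)$ becomes
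\begin{equation}\label{flow}
\dot w=\frac{2}{1+2t^2Sh(w)}.
\end{equation}

\begin{lemma}\label{constant}
$E(w(t),t)$ is constant along every solution of \eqref{flow}.
\end{lemma}

\begin{proof}
By \eqref{linear} and \eqref{flow}, the function $e(t):=u_c(w(t))-2tu_c'(w(t))$ satisfies $\dot e=t\,Sh(w)\,\dot w\,e$. If it vanishes once, it vanishes identically. Now apply \eqref{value}.
\end{proof}

\subsection{Distortion theorems}
Besides the one-quarter and growth theorems of Koebe, we use two classical facts on univalent functions (see \cite{Le,Pom}). One is the Kraus inequality
\begin{equation}\label{Kraus}
2(\re z)^2|Sh(z)|\le3,\qquad z\in\HH.
\end{equation}
The other is that the values omitted by a univalent function $\xi+b_0+b_1/\xi+\cdots$ on $|\xi|>1$ lie in a closed disk of radius $2$.

For each $k<1$ there is a constant $M_k\ge1$ with the following property. If $F:\Omega\to\overline\C$ is $k$-quasiconformal and is finite on $D(z,2r)\subset\Omega$, then
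\begin{equation}\label{qs}
|F(z')-F(z)|\le M_k|F(w)-F(z)|
\end{equation}
for all $z',w\in\Omega$ with $|z'-z|\le r\le|w-z|$. For $z',w\in\partial D(z,r)$, this is local quasisymmetry (see \cite[Section 3.6]{AIM}). The general case follows because $F$ is a homeomorphism.

\section{The Nehari condition near the boundary}\label{nehari}

In this section, we prove the inequalities \eqref{twosided}. Replacing $h(z)$ with $h(Tz)$, we may take $T=1$. We assume throughout that $h$ is univalent and analytic in $\HH$ with $\sigma(1)\le k\le1$. For $y\in\R$, define a M\"obius transformation
$$
N_y(\zeta):=\frac{h'(1+iy)}{h(1+iy)-\zeta}.
$$

\begin{lemma}\label{modulus}
The function $h$ has a continuous extension $\overline\HH\to\overline\C$ with $N_y(h(iy))\neq\infty$, and
\begin{equation}\label{three}
|N_y(E(x+iy,t))-N_y(h(iy))|\le3\,\omega_k(x)
\end{equation}
for $0<x<1$, $0\le t\le x$ and $y\in\R$. In particular, $E(w,t)\to h(iy)$ as $w\to iy$ with $0\le t\le\re w$, and $\hat h$ is continuous.
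\end{lemma}

\begin{proof}
We first fix $y$, and assume $y=0$ by translation. Set $G:=N_0\circ h$. Then $G'=u^{-2}$ for a solution $u$ of \eqref{linear} which vanishes only at $1$ and has $|u'(1)|=1$. Take $\gamma={\rm id}$ in \eqref{V} and put $v:=|V|$. We have $v(0)=0$, $v'(0^+)=1$, and $v''\ge\alpha^2v/4$ for $s>0$ by \eqref{convex}.

Let $v_0(s):=(2/\alpha)\sinh(\alpha s/2)$, with the usual limits for $\alpha=0$. Since $(v'v_0-vv_0')'\ge0$, the ratio $v/v_0$ increases from $1$. Hence $v\ge v_0$ and $v'\ge v_0'$. By \eqref{speed}, the finite limit $G(0):=\lim_{x\to0^+}G(x)$ exists, and for $x=e^{-s}$,
$$
|G(x)-G(0)|\le\int_s^\infty v_0^{-2}=\frac{\alpha}{e^{\alpha s}-1}=\omega_k(x).
$$
Now let $\theta:=t/x\in(0,1]$. From $PG=-2u'/u$ and $V'/V=1/2-xu'/u$, we obtain
$$
\re\,(1+tPG(x))=1-\theta+2\theta\,\frac{v'}{v}\ge2\theta\,\frac{v'}{v}.
$$
As $x|G'(x)|=v^{-2}$, this gives
$$
|N_0(E(x,t))-G(x)|=\frac{2t|G'(x)|}{|1+tPG(x)|}\le\frac1{vv'}\le\frac{\alpha}{\sinh\alpha s}\le2\omega_k(x).
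$$

Thus \eqref{three} holds with $h(iy)$ defined as the horizontal limit. The convergence of $N_y(h(x+iy))$ to $N_y(h(iy))$ is uniform in $y$, and $N_y$ depends continuously on $y$. Therefore $h(iy)$ is continuous in $y$, and the remaining assertions follow from \eqref{three}.
\end{proof}

In the rest of this section, we assume in the case $k=1$ that $h(\HH)$ is not a M\"obius image of a parallel strip. The next lemma is a local version of the argument in \cite{CO94}.

\begin{lemma}\label{local}
The mapping $\hat h$ is injective on $D(iy,1)$ for every $y\in\R$.
\end{lemma}

\begin{proof}
Suppose that $\hat h(z_1)=\hat h(z_2)=c$ for distinct $z_1,z_2\in D(iy,1)$, and let $u=u_c$. Set $\zeta_j:=z_j$ if $\re z_j\ge0$, and $\zeta_j:=z_j^*$ otherwise. With $x=\re z$,
$$
\frac{\partial}{\partial z}\frac{|u|^2}{x}=\frac{\bar u\,(2xu'-u)}{2x^2}.
$$
By \eqref{value}, $\zeta_j$ is thus a critical point of $|u|^2/x$ whenever $\zeta_j\in\HH$. Also $\zeta_1\ne\zeta_2$, because $u$ and $u-2xu'$ have no common zero.

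The open hyperbolic geodesic arc between $\zeta_1$ and $\zeta_2$ lies in the hyperbolic half-plane $D(iy,1)\cap\HH$. Write it as $\gamma(e^{-s})$, $s\in I$. Then $|\nu|\le k$ on $I$, and $\rho:=|V|^2$ is convex on $I$ by \eqref{convex}.

We show that $\rho'\le0$ on $I$. If the right endpoint of $I$ is finite, then $\rho'$ vanishes there, and this is clear. Suppose that it is $+\infty$ and that $\rho'(s_0)>0$. Then $|V|$ is positive and convex on $[s_0,\infty)$ with $|V|'(s_0)>0$, so $|V|^{-2}$ is integrable there. Let $G:=1/(c-h)$, or $G:=h$ if $c=\infty$. Then $G'=u^{-2}$, and $G$ has a finite limit along the geodesic by \eqref{speed}. This is impossible, since $h$ tends to $c$ by Lemma \ref{modulus}.

The same argument at the left endpoint gives $\rho'\ge0$. Hence $\rho$ is constant. By \eqref{convex}, $V$ is a non-zero constant on $I$, and then $\nu\equiv1$ by \eqref{V}. This forces $k=1$ and $S(h\circ\gamma)(z)=1/(2z^2)$. So $h\circ\gamma$ is a M\"obius transform of $\log z$, which is the excluded case.
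\end{proof}

We pass to distant points. Let
$$
\delta(y):=\inf\{|N_y(h(w))-N_y(h(iy))|: w\in\overline\HH,\ |w-iy|\ge1\},
$$
so that $\delta_1(h)=\inf_y\delta(y)$. In the variable $\xi=(1+z)/(1-z)$, the function $2N_y(h(z+iy))$ is univalent on $|\xi|>1$ and of the form $\xi+O(1)$. Its boundary values lie in a disk of radius $2$, and hence $\delta(y)\le2$.

\begin{proposition}\label{global}
If $\delta(y)>0$ for all $y\in\R$, then $\hat h$ is injective on
$$
W:=\HH\cup\{-x+iy: 0\le x<1,\ 9\,\omega_k(x)\le\delta(y)\}.
$$
\end{proposition}

\begin{proof}
For $-x+iy\in W\setminus\HH$, we have $x\le\omega_0(x)\le\omega_k(x)\le2/9$. The M\"obius transformation
$$
A_y:=\frac{N_y-N_y(h(iy))}{\delta(y)}
$$
has its zero at $h(iy)$ and its pole at $h(1+iy)$. By the definition of $\delta(y)$ and by \eqref{three},
\begin{equation}\label{Ay}
\begin{split}
|A_y(h(w))|&\ge1\qquad\ \ (w\in\overline\HH\setminus D(iy,1)),\\
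|A_y(\hat h(-x+iy))|&\le1/3\qquad(-x+iy\in W\setminus\HH).
\end{split}
\end{equation}

Suppose that $\hat h(z_1)=\hat h(z_2)=c$ for distinct $z_1,z_2\in W$. As $h$ is univalent, we may assume that $z_1=-x_1+iy_1\notin\HH$. If $z_2\in\HH$, then $z_2\notin D(iy_1,1)$ by Lemma \ref{local}, which contradicts \eqref{Ay}. Thus $z_2=-x_2+iy_2\notin\HH$. Lemma \ref{local}, applied with center $i(y_1+y_2)/2$, shows that $|y_1-y_2|\ge1$.

Consider $B:=A_{y_2}\circ A_{y_1}^{-1}$. Its zero is $a=A_{y_1}(h(iy_2))$, its pole is $b=A_{y_1}(h(1+iy_2))$, and $B(0)=A_{y_2}(h(iy_1))$. All three have modulus at least $1$ by \eqref{Ay}. For $\zeta=A_{y_1}(c)$, we conclude that
$$
\frac13\ge|A_{y_2}(c)|=|B(\zeta)|=|B(0)|\left|\frac{1-\zeta/a}{1-\zeta/b}\right|\ge\frac{1-1/3}{1+1/3}=\frac12,
$$
a contradiction.
\end{proof}

\begin{remark}
If $h(\HH)$ is a Jordan domain, then $\delta(y)$ is bounded away from $0$ on bounded intervals by Carath\'eodory's theorem. Hence Becker's hypotheses alone, a Jordan image and $\sigma(0^+)<1$, make $\hat h$ quasiconformal on some open set containing $\overline\HH$. Only the uniformity of the width requires more.
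\end{remark}

\begin{proof}[Proof of \eqref{twosided}]
Write $\tau=\tau_1(h)$ and $\delta=\delta_1(h)$. If $\delta>0$, define $t$ by $9\omega_k(t)=\delta$. Then $\HH_{-t}\subset W$, so $\tau\ge t$. This proves the second inequality.

For the first, let $k<1$ and $\tau>0$. It suffices to estimate $\delta(0)$. The mapping $F:=N_0\circ\hat h$ is $k$-quasiconformal on $\HH_{-\tau}$, and its only pole is $1$. Put $r=\tau/2=e^{-s}$, and let $G$, $V$ and $v$ be as in the proof of Lemma \ref{modulus}. By \eqref{qs} and the one-quarter theorem on $D(r,r)$,
$$
M_k\,\delta(0)\ge|G(r)-G(0)|\ge\frac r4|G'(r)|=\frac1{4v(s)^2}.
$$
Since $|V''|\le\beta^2|V|/4$, we have $v(s)\le s+\frac{\beta^2}{4}\int_0^s(s-s')v(s')\,ds'$ for all $s\geq 0$. Iteration gives $v(s)\le(2/\beta)\sinh(\beta s/2)\le e^{\beta s/2}$. Therefore $\delta(0)\ge(\tau/2)^\beta/(4M_k)$.
\end{proof}

\section{Quasiconformal extensions to a strip (Proof of Theorem \ref{main1})}\label{mainproof}

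Condition $(\mathbf Q_T)$ implies that $h$ is bounded on bounded sets. If $h$ also has continuous boundary values, then they are finite, and the inequality in $(\mathbf Q_T)$ holds on $\overline\HH$, as one sees by translating the three points to the right.

\begin{lemma}\label{Qdelta}
If $\sigma(1)\le1$ and $(\mathbf Q_1)$ holds with constant $M$, then $|N_y(h(iy))|\ge1/(2M)$ for all $y\in\R$, and $\delta_1(h)\ge1/(4M^2)$.
\end{lemma}

\begin{proof}
We may take $y=0$. By $(\mathbf Q_1)$ and the growth theorem,
$$
|h(0)-h(1)|\le M|h(2)-h(1)|\le\tfrac32M|h'(1)|,
$$
which gives the first assertion. If $|w|\ge1$, then $|h(w)-h(1)|\le(1+M)|h(w)-h(0)|$ by $(\mathbf Q_1)$. Hence
$$
|N_0(h(w))-N_0(h(0))|=|N_0(h(0))|\,\frac{|h(w)-h(0)|}{|h(w)-h(1)|}\ge\frac1{4M^2}.
$$
This is the second assertion.
\end{proof}

\begin{proposition}\label{chain}
If $\hat h:\HH_{-\tau}\to\C$ is $k$-quasiconformal, then $(h_t)_{0\le t<\tau}$ is a chordal Loewner chain.
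\end{proposition}

\begin{proof}
For $0<t<\tau$, we have $\sigma(t)\le k$ by \eqref{mu}. The function $2t^2Sh(z+t)$ is bounded on $\overline\HH$ by \eqref{Kraus}, so its modulus is at most $k$ by the Phragm\'en--Lindel\"of principle. Thus the function $p$ in \eqref{p} is bounded and has positive real part. Solutions of $\dot z=p(z,t)$ starting in $\HH$ remain there as $t$ increases. By Lemma \ref{constant}, $h_s(\HH)\subset h_t(\HH)$ for $s\le t$. In particular, each $h_t$ is a non-constant meromorphic function.

Fix $t_0\in(0,\tau)$ and $z_0\in\HH$, and set $c=h_{t_0}(z_0)$. Follow the solution with $z(t_0)=z_0$ backward until the first time $s$ at which $z(s)\in i\R$ or $s=0$. The limit $z(s)$ exists because $p$ is bounded. By Lemma \ref{constant}, together with Lemma \ref{modulus} when $s=0$ and $z(0)\in i\R$, we have
$$
c=\hat h(z(s)-s).
$$
So $c\neq\infty$, and $h_{t_0}$ is analytic. As $\hat h$ is injective, $c$ determines $s$ and $z(s)$. If $c\notin h(i\R)$, then $z(s)+s\in\HH$, so $p$ is smooth near $(z(s),s)$. By uniqueness of solutions, $c$ then determines $z_0$.

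The set of values taken at two distinct points by $h_{t_0}$ is therefore contained in $h(i\R)$. This set is open, while $h(i\R)$ has no interior because $\hat h$ is a homeomorphism. Hence $h_{t_0}$ is univalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{mu}, (a) implies (b). Under (b), inequality \eqref{qs} gives $(\mathbf Q_T)$ for all $T\le a/2$, and (c) follows.

Assume (c), with $T=1$ and $k=\sigma(1)<1$, and let $\tau=\exp(-36M^2)$. By Lemma \ref{Qdelta},
$$
9\omega_k(\tau)\le9\omega_1(\tau)=\frac1{4M^2}\le\delta_1(h).
$$
By Lemma \ref{modulus} and Proposition \ref{global}, $\hat h$ is continuous and injective on $\HH_{-\tau}$, and so it is $k$-quasiconformal. For $0\le x<\tau$, \eqref{three} and Lemma \ref{Qdelta} give
$$
|N_y(\hat h(-x+iy))|\ge\frac1{2M}-\frac1{12M^2}>0.
$$
Since $N_y(\infty)=0$, the mapping $\hat h$ is finite on $\HH_{-\tau}$. This proves (a). The last assertion is Proposition \ref{chain}.
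\end{proof}

We now compare Theorem \ref{main1} with Theorem \ref{WM}.

\begin{proposition}\label{AB}
Let $h$ map $\HH$ conformally onto a Jordan domain with $h(\infty)=\infty$. Then each of $\mathbf{(A)}$ and $\mathbf{(B)}$ implies $(\mathbf Q_T)$ for all $T>0$.
\end{proposition}

\begin{proof}
By Carath\'eodory's theorem, $h$ extends homeomorphically to $\overline\HH\cup\{\infty\}$. Under $\mathbf{(A)}$, both $h$ and $h^{-1}$ are therefore uniformly continuous on their whole domains. Then $|h(z')-h(z)|$ is bounded for $|z'-z|\le T$, as $\HH$ is convex, and $|h(w)-h(z)|$ is bounded away from $0$ for $|w-z|\ge T$.

Under $\mathbf{(B)}$, let $h$ extend quasiconformally to $|z|>R$. For $z$ in a bounded set, the required inequality holds by compactness. For large $|z|$ and $|w|>R$, it follows from \eqref{qs}. For large $|z|$ and $|w|\le R$, we have $|h(w)-h(z)|\ge\frac12|h(R+1)-h(z)|$, which reduces this case to the previous one.
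\end{proof}

\begin{proposition}\label{example}
The function $h(z)=z^2+\log(z+1)$ maps $\HH$ conformally onto a Jordan domain, with $h(\infty)=\infty$ and $\sigma(0^+)=0$. It has no quasiconformal extension to any $\HH_{-a}$, $a>0$.
\end{proposition}

\begin{proof}
Since $\re h'>0$ on the convex set $\overline\HH$, the function $h$ is injective there. Also $h(\infty)=\infty$, so the image is a Jordan domain. The rational function $Sh$ has no pole on $\overline\HH$ and vanishes at $\infty$. Hence $\sigma(T)=O(T^2)$.

As $y\to\infty$, we have $|h(T+iy)-h(iy)|\to\infty$, whereas $|h(-iy)-h(iy)|<\pi$. So $(\mathbf Q_T)$ fails for every $T$. A quasiconformal extension to $\HH_{-a}$ would omit $\infty=h(\infty)$, and would thus contradict \eqref{qs}.
\end{proof}

\section{Sharpness of the width (Proofs of Theorems \ref{main2} and \ref{main3})}\label{sharp}

We use the functions
$$
g_{\lambda,\epsilon}(z):=\epsilon\log z-z^{-\lambda}\qquad(0<\lambda\le2,\ \epsilon>0).
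$$
They are univalent in $\HH$. Indeed, in the variable $\xi=z^{-\lambda/2}\in\HH$ we have $-g_{\lambda,\epsilon}=\xi^2+(2\epsilon/\lambda)\log\xi$, whose derivative has positive real part.

\begin{proof}[Proof of Theorem \ref{main3}]
Apply \eqref{Kraus} on $\HH_{-a}$. If $\re w+a>3t\ge0$, then
$$
2t^2|Sh(w)|\le\frac{3t^2}{(\re w+a)^2}\le\frac13.
$$
In particular, $\sigma(a/2)\le1/3$. In the same region, solutions of \eqref{flow} satisfy
$$
3/2\le\re\dot w\le|\dot w|\le3.
$$

Let $t_1:=\re w_1\in(0,a/2)$, and solve \eqref{flow} backward from $w(t_1)=w_1$. The quantity $\re w+a-3t$ is non-increasing in $t$, so it stays at least $a-2t_1>0$. Thus the solution exists on $[0,t_1]$. Since $\re w-t$ is strictly increasing and vanishes at $t_1$, we have $-a<\re w(0)<0$. By Lemma \ref{constant},
$$
\hat h(w_1^*)=h(w(0))\in\C\setminus h(\overline\HH).
$$
This value determines $w(0)$, hence the solution, and hence $w_1$ as its first point with $\re w(t)=t$. Therefore $\hat h$ is injective on $\HH_{-a/2}$, and it is $1/3$-quasiconformal there.

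For the sharpness, take $h(z)=g_{2,\epsilon}(z+a)$. The real function $1+tPh(t)$ equals $1$ at $t=0$, and tends to $(a-2t)/(a+t)$ as $\epsilon\to0$. Given $b>a/2$ and small $\epsilon$, it has a zero $t\in(0,b)$, and then $\hat h(-t)=\infty$. If $\hat h$ were injective on $\HH_{-b}$, it would map a small disk about $-t$ onto a neighborhood of $\infty$. But this neighborhood contains $h(x)$ for large $x>0$, a contradiction.
\end{proof}

\begin{remark}
By Theorem \ref{main3}, $h(z)=\log(z+1)$ satisfies (a) with $\tau=1/2$. It satisfies neither $\mathbf{(A)}$ nor $\mathbf{(B)}$, since $h^{-1}$ grows exponentially. Theorem \ref{main3} applies also to the function in \cite[Corollary 3.3]{WM}, which is univalent on $\HH_{-1}$. That example therefore obstructs an extension to the whole plane, but not to a strip.
\end{remark}

It remains to prove the optimality in Theorem \ref{main2}. By scaling, it suffices to construct the families for one value of $T$. The next lemma lets us keep the exact bound $k$.

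\begin{lemma}\label{sign}
Let $0<k\le1$, and let $Sf$ be bounded on $\HH$ outside each neighborhood of $0$. Suppose that $2|z|^2|Sf(z)|\le|k-\eta(z)|$, where $\eta(z)\to0$ as $z\to0$, and $|\arg\eta(z)|\le\pi/3$ for all small $z$ with $|\arg z|\le\pi/8$. Then $\sigma_f(T)\le k$ for some $T>0$. If the hypotheses hold uniformly in a family, then one $T$ serves the whole family.
\end{lemma}

\begin{proof}
We have $2(\re z)^2|Sf(z)|\le\cos^2(\arg z)\,|k-\eta(z)|$. Let $z$ be small. If $|\arg z|\le\pi/8$, then $|k-\eta|^2\le k^2-k|\eta|+|\eta|^2\le k^2$. Otherwise, use $\cos^2(\pi/8)(k+|\eta|)\le k$. Away from $0$, the boundedness of $Sf$ gives the estimate for small $\re z$.
\end{proof}

\begin{proof}[Optimality of the first inequality in \eqref{twosided}]
Let $0<k<1$ and $g=g_{\beta,1}$. A computation in the variable $\log z$ gives
$$
2z^2Sg(z)=-k+\beta^2(4q-3q^2),\qquad q:=\frac{z^\beta}{\beta+z^\beta}.
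$$
As $\beta<2$, the function $q$ is bounded on $\HH$, and Lemma \ref{sign} applies with $\eta\sim4\beta z^\beta$. Fix $T$ with $\sigma_g(2T)\le k$, and let $h(z)=g(z+\epsilon)$ for $0<\epsilon<T$. Then $\sigma_h(T)\le k$, and $\tau_T(h)\ge\epsilon/2$ by Theorem \ref{main3}. Letting $w\to\infty$ with $y=0$ in the definition of $\delta_T$, we get
$$
\delta_T(h)\le\frac{T|g'(T+\epsilon)|}{|g(T+\epsilon)-g(\epsilon)|}=O(\epsilon^\beta).
$$
Hence $\delta_T(h)=O(\tau_T(h)^\beta)$ as $\epsilon\to0$, and $\tau_T(h)\to0$ by \eqref{twosided}.
\end{proof}

\noindent\emph{Optimality of the second inequality in \eqref{twosided}.}
Let $0<k\le1$. We take a domain with a corner of angle $\alpha\pi$, or a cusp if $k=1$, and bend it until another part of its boundary almost touches the vertex.

Put $m=1+1/z$ and $\Lambda(z):=(m^\alpha-1)/\alpha$, which means $\log m$ for $k=1$. This function is univalent in $\HH$ and continues conformally over every boundary point other than $0$, including $\infty$. It satisfies
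\begin{equation}\label{Lambda}
\Lambda'(z)=-\frac{m^\alpha}{z(1+z)},\qquad 2z^2S\Lambda(z)=\frac{k}{(1+z)^2}.
\end{equation}
With $\xi=1/z$, we have $\Lambda=\int_0^1\xi(1+r\xi)^{\alpha-1}dr$. The argument of the integrand lies between $0$ and $\arg\xi$, so $\re\Lambda>0$.

If $k<1$, set $\phi=0$ and $\Lambda_0=\Lambda(\infty)=0$. If $k=1$, set $\phi=\pi/8$, and let $\Lambda_0$ be a point where $\re(e^{i\phi}\zeta)$ attains its minimum on the closure of $\Lambda(\HH)$. Such a finite boundary point exists because $|{\rm Im}\,\Lambda|<\pi/2$. In both cases,
$$
\ell:=\frac{2}{1+e^{i\phi}(\Lambda-\Lambda_0)}
$$
maps $\HH$ into $D:=D(1,1)$ with $\ell(0)=0$, and the point $2$ lies on an analytic boundary arc of $\ell(\HH)$.

The polynomial $\psi(\zeta):=(\zeta^2+2\zeta)/8$ is bi-Lipschitz on $\overline D$, with $\psi(0)=0$ and $\psi(2)=1$. Since $\re\psi(1+e^{i\theta})=(1+\cos\theta)^2/4$, we have $0\le\re\psi\le1$ on $\overline D$. For $0<\epsilon<1$, define
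$$
\Phi_\epsilon:=\exp\left(\frac{2\pi i\,\psi}{1+\epsilon}\right),\qquad f_\epsilon:=\Phi_\epsilon\circ\ell .
$$
Below, $c$ and $C$ denote positive constants independent of $\epsilon$.

\begin{claim}\label{C1}
The function $f_\epsilon$ is univalent, and there is $T$ independent of $\epsilon$ such that $\sigma_{f_\epsilon}(T)\le k$ and $\delta_T(f_\epsilon)\ge c\epsilon$.
\end{claim}

\begin{proof}
The differences $\psi(\zeta)-\psi(\zeta')$ are bounded, and lie at distance at least $\epsilon$ from all non-zero integer multiples of $1+\epsilon$. Therefore, on $\overline D$,
\begin{equation}\label{bilip}
c\epsilon|\zeta-\zeta'|\le|\Phi_\epsilon(\zeta)-\Phi_\epsilon(\zeta')|\le C|\zeta-\zeta'|,\qquad|\Phi_\epsilon'|\ge c.
\end{equation}
In particular, $f_\epsilon$ is univalent. By the chain rule and \eqref{Lambda},
$$
2z^2(1+z)^2Sf_\epsilon=k-\eta,\qquad \eta:=-2\,(S\Phi_\epsilon\circ\ell)\,\bigl(z(1+z)\ell'\bigr)^2 .
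$$
Here $S\Phi_\epsilon(0)=\pi^2/(8(1+\epsilon)^2)-3/2<-1/4$. As $z\to0$, the function $z(1+z)\ell'$ is asymptotic to $2\alpha^2z^\alpha$ if $k<1$, and to $2e^{-i\pi/8}(\log|z|)^{-2}$ if $k=1$. So $\eta\to0$, and $|\arg\eta|\le\pi/4+o(1)$ for $|\arg z|\le\pi/8$, uniformly in $\epsilon$. Away from $0$, $Sf_\epsilon$ is uniformly bounded. Lemma \ref{sign} now provides $T$.

The quantity under the infimum in $\delta_T(h)$ equals
$$
\frac{T|h'(T+iy)|\,|h(w)-h(iy)|}{|h(T+iy)-h(w)|\,|h(T+iy)-h(iy)|}.
$$
Hence \eqref{bilip} gives $\delta_T(f_\epsilon)\ge c\epsilon\,\delta_T(\ell)=c\epsilon\,\delta_T(1/\Lambda)$. The function $1/\Lambda$ maps $\HH$ onto a Jordan domain and has a simple pole at $\infty$, so it satisfies $\mathbf{(B)}$. By Proposition \ref{AB} and Lemma \ref{Qdelta}, $\delta_T(1/\Lambda)>0$.
\end{proof}

\begin{claim}\label{C2}
There is $c_0>0$ such that $\tau_T(f_\epsilon)\le t$ for $\epsilon=c_0\,\omega_k(t)$ and all small $t>0$.
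\end{claim}

\begin{proof}
From \eqref{Lambda}, we compute for $z=x+iy\in\HH$ that
$$
\hat\Lambda(z^*)=\Lambda(z)+\frac{2x\,m^\alpha}{iy-\alpha x-|z|^2}.
$$
Write $\omega=\omega_k(t)$. Take $z_t=t$ if $k<1$, and $z_t=t-it\omega/2$ if $k=1$. As $t\to0$, we have $\omega\Lambda(z_t)\to1$, while $\omega\hat\Lambda(z_t^*)$ tends to $-1$ and to $1+4i$, respectively. Since $\re(e^{i\pi/8}(1+4i))<0$, we obtain in both cases
$$
\ell(z_t)=O(\omega),\qquad\hat\ell(z_t^*)=\kappa\omega+o(\omega)\quad\text{with }\re\kappa<0 .
$$

The point $\hat f_\epsilon(z_t^*)$ is the image of $\hat\ell(z_t^*)$ under the osculating M\"obius transformation of $\Phi_\epsilon$ at $\ell(z_t)$. So it equals $\Phi_\epsilon(\hat\ell(z_t^*))+O(\omega^3)$. By periodicity, we can write
$$
\hat f_\epsilon(z_t^*)=\exp\left(\frac{2\pi i\,\xi_t}{1+\epsilon}\right),\qquad \xi_t=1+\epsilon+\frac{\kappa\omega}4+o(\omega).
$$
Choose $c_0=|\re\kappa|/8$. Then $\xi_t$ tends to $1$ non-tangentially within $\{\re\xi<1\}$. The domain $\psi(\ell(\HH))$ lies in this half-plane and has an analytic boundary arc through $1$, so it contains $\xi_t$ for small $t$. Thus $\hat f_\epsilon(z_t^*)\in f_\epsilon(\HH)$. As $\re z_t^*=-t$, the claim follows.
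\end{proof}

For $\epsilon=c_0\omega_k(t)$ and $t\to0$, Claims \ref{C1} and \ref{C2} yield
$$
\omega_k(\tau_T(f_\epsilon)/T)\le\omega_k(t/T)=O(\epsilon)=O(\delta_T(f_\epsilon)).
$$
Each $f_\epsilon(\HH)$ is a Jordan domain, so the second inequality in \eqref{twosided} applies and gives $\tau_T(f_\epsilon)>0$. This completes the proof of Theorem \ref{main2}.
\qed

\section{The case of the pre-Schwarzian derivative}\label{pre}

In place of \eqref{AW}, consider
$$
\tilde h(z):=
\begin{cases}
h(z), & \re z\ge0,\\
h(z^*)+(2\re z)h'(z^*), & \re z<0.
\end{cases}
$$
On the left half-plane, $\partial\tilde h(z)=h'(z^*)$, and the complex dilatation is $-(2\re z)Ph(z^*)$. We use the following known criterion (see \cite{BP} and \cite[Section 5]{GH}): if $(2\re z)|Pg(z)|\le k<1$ on all of $\HH$, then $\tilde g$ is a quasiconformal self-mapping of $\C$.

\begin{theorem}\label{Pmain}
For a univalent analytic function $h$ on $\HH$, set
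$$
b(h):=\lim_{T\to0^+}\ \sup_{0<\re z\le T}(2\re z)|Ph(z)|.
$$
The following are equivalent:
\begin{enumerate}
\item[(a)] $\tilde h$ is a quasiconformal mapping of $\HH_{-\tau}$ into $\C$ for some $\tau>0$;
\item[(b)] $b(h)<1$, and $h$ has some quasiconformal extension $\HH_{-a}\to\C$ for some $a>0$;
\item[(c)] $b(h)<1$, and $(\mathbf Q_T)$ holds for arbitrarily small $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from (a) to (b) and from (b) to (c) are proved as before. Assume (c), and choose $k<1$ and $T_0$ so that $(2\re z)|Ph(z)|\le k$ for $\re z\le T_0$. For $0<x\le r\le T_0$, integration gives $|h'(x+iy)|\le(r/x)^{k/2}|h'(r+iy)|$. Hence $h$ has finite continuous boundary values, and
\begin{equation}\label{Holder}
|\tilde h(\pm x+iy)-h(iy)|\le4\sqrt{xr}\,|h'(r+iy)|.
\end{equation}
Thus $\tilde h$ is continuous. Its derivatives are locally $O(|\re z|^{-k/2})$, so it belongs to $W^{1,2}_{\rm loc}$ and is quasiregular on $\HH_{-T_0}$.

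We first show that there is $r_0>0$ such that $\tilde h$ is injective on every disk $D(iy,r_0)$. Otherwise, injectivity fails on disks $D(iy_n,r_n)$ with $r_n\to0$. A subsequence of
$$
g_n(z):=\frac{h(iy_n+r_nz)-h(iy_n+r_n)}{r_nh'(iy_n+r_n)}
$$
converges to a univalent function $g$ with $(2\re z)|Pg|\le k$ on $\HH$. Then $\tilde g_n\to\tilde g$ locally uniformly off $i\R$. By \eqref{Holder} for $g_n$ with $r=1$, the convergence is locally uniform on $\C$. Since $\tilde g$ is a homeomorphism, for large $n$ the curve $\tilde g_n(\partial D(0,2))$ winds once around every point of $\tilde g_n(D(0,1))$. By the argument principle for quasiregular mappings, $\tilde g_n$ is injective on $D(0,1)$, a contradiction.

Choose $T\le\min\{T_0,r_0/2\}$ for which $(\mathbf Q_T)$ holds, and let $0<\tau<T/(32M)^2$. By \eqref{Holder}, the one-quarter theorem and $(\mathbf Q_T)$,
\begin{equation}\label{near}
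\begin{split}
|\tilde h(-x+iy)-h(iy)|&\le16\sqrt{\tau/T}\,|h(T+iy)-h(iy)|\\
&<\tfrac12|h(w)-h(iy)|
\end{split}
\end{equation}
whenever $0\le x<\tau$, $w\in\overline\HH$ and $|w-iy|\ge T$.

Let $z_1,z_2\in\HH_{-\tau}$ be distinct with $z_1\notin\HH$, and let $\zeta_j$ be the point of $\overline\HH$ nearest to $z_j$. If $|\zeta_1-\zeta_2|<T$, then both $z_j$ lie in $D(\zeta_1,r_0)$. Otherwise, \eqref{near} gives $|\tilde h(z_j)-h(\zeta_j)|<\frac12|h(\zeta_1)-h(\zeta_2)|$ for $j=1,2$. In either case $\tilde h(z_1)\ne\tilde h(z_2)$, which proves (a).
\end{proof}

\section{Application to the universal Teichm\"uller space (Proof of Corollary \ref{main4})}\label{app}

We recall the theorem of Ahlfors \cite{Ah}. A Jordan curve through $\infty$ admits a quasiconformal reflection if there is a constant $C$ such that $|\zeta_2-\zeta_1|\le C|\zeta_3-\zeta_1|$ whenever $\zeta_2$ lies between $\zeta_1$ and $\zeta_3$ on the curve.

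\begin{proof}[Proof of Corollary \ref{main4}]
The condition $\sigma(0^+)<1$ is necessary by \eqref{mu}. Assume it, and let $F:\C\to\C$ be a quasiconformal extension of $h$. By Theorem \ref{main1}, $\Psi:=F^{-1}\circ\hat h$ is a quasiconformal mapping of $\HH_{-5t}$ into $\C$ for some $t>0$. It is the identity on $\overline\HH$. Let $M$ be its constant in \eqref{qs}. Applying that inequality with center $iy$, radius $t$ and $w=t+iy$, we obtain
\begin{equation}\label{displace}
|\Psi(z)-z|\le2Mt\qquad(\re z\ge-t).
\end{equation}

Let $z,z',w$ lie on the line $\Gamma:=\{\re z=-t\}$ with $|z'-z|\le|w-z|$. If $|w-z|\le2t$, then $|\Psi(z')-\Psi(z)|\le M|\Psi(w)-\Psi(z)|$ by \eqref{qs}. If $|w-z|>2t$, apply \eqref{qs} with center $z$ and radius $2t$ to the fixed points $z+t$ and $z+2t$. This gives $t\le2M|\Psi(w)-\Psi(z)|$, and then by \eqref{displace},
$$
|\Psi(z')-\Psi(z)|\le|\Psi(w)-\Psi(z)|+8Mt\le(1+16M^2)|\Psi(w)-\Psi(z)|.
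$$

By \eqref{displace}, $\Psi(\Gamma)\cup\{\infty\}$ is a Jordan curve, and $\Psi(\HH_{-t})$ is one of its complementary domains. By the above estimates, this curve admits a quasiconformal reflection. Combining it with the reflection in $\Gamma$, we extend $\Psi|_{\HH_{-t}}$ to a quasiconformal self-mapping $\Psi_1$ of $\C$. Then $F\circ\Psi_1$ is the required extension of $h$.
\end{proof}

\end{document}
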